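# Nonlinear higher-order hydrodynamics at every order: Existence and truncation error for Brownian particles under driven flow

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Rodrigues, Ramos, Silva, and Luzzi truncated the maximum-entropy hydrodynamics of dilute Brownian particles in a driven flow at the second-order flux. Here it is carried to any order $N$ and compared with the underlying Kramers equation. A global bound on the velocity tails removes the degeneracy of the entropy principle, preserves the $H$-theorem, and gives global solutions at any sufficiently fine finite spatial resolution. For Knudsen number $\varepsilon\le1$, the relative entropy to the kinetic solution and the error in smooth density observables are at most $C_k(\varepsilon^2/N)^k$ for every $k\le N$. The solutions may be far from equilibrium and need not be smooth. The density error is of exact order $\varepsilon^{2N}$, and its leading term is found in closed form. In particular, the second-order theory is accurate to fourth order in $\varepsilon$, and in general to no higher order.

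## I. INTRODUCTION

Higher-order hydrodynamics describes a flowing system by its density and finitely many fluxes, and obtains the first omitted flux by maximizing the entropy [1,2]. Rodrigues *et al.* [3] developed this description for Brownian particles under driven flow and shear. They obtained closed equations at second order, with diffusion-advection and Maxwell–Cattaneo equations as limits. They did not estimate the error of the truncation.

There are two obstacles to going further. Beyond second order, the entropy maximum need not be attained, even arbitrarily close to equilibrium [4]. The closed equations are also nonlinear and hyperbolic, so their solutions cannot be assumed smooth.

The sharpest error estimates known to us concern *linear* closures. Avelin, Hou, and Nyström [5] proved algebraic convergence in $N$ of the Hermite truncation of the Kramers equation, for potential forces and fixed friction. Chen and Hauck [6] proved that the Legendre truncation of a one-dimensional, force-free transport model has a density error $O(\varepsilon^{2N})$. Joint bounds in $\varepsilon$ and $N$ for linear radiation transport appear in Ref. 7. These arguments use an $L^2$ equation for the error, which the entropy closure does not have.

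For entropy-based closures, Alldredge, Frank, and Giesselmann [8] proved convergence as a regularization is removed at fixed $N$. Other reductions of Langevin dynamics include approximations of trajectories to any order [9] and corrected advection-diffusion equations at large Péclet number [10,11]. These do not treat the flux hierarchy.

In the present paper we prove that the nonlinear hierarchy converges in any smooth periodic flow and in any dimension. The estimate is uniform in $\varepsilon$ and $N$, attains the exponent $2N$ found in the linear setting of Ref. 6, and is completed by an exact formula for the leading error. We know of no earlier result of this kind for the nonlinear closure.

Three ideas are borrowed. The comparison uses the relative entropy method [12,13]. The construction uses Ehrenfest coarse-graining as formulated by Gorban and co-workers [14]. Inequality constraints and penalties on high moments have been considered before as remedies for the degeneracy [15,16]; our constraint is global in space and is preserved by the kinetic dynamics.

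The paper is arranged as follows. Section II defines the hierarchy and states the existence theorem. Section III derives the entropy estimates. Section IV gives the truncation error and applies it to the first two orders. Section V contains final comments, and the longer derivations are in the Appendixes.

## II. NONLINEAR HIGHER-ORDER HYDRODYNAMICS OF ORDER $N$

Consider noninteracting particles of mass $m$, with friction time $\tau$, in a bath at temperature $T_0$. They are driven by the force $m\mathbf u_{\rm ext}/\tau$. Let $D=\tau k_BT_0/m$. We measure lengths in a macroscopic unit $\ell$, times in $\ell^2/D$, and velocities in $\sqrt{k_BT_0/m}$. Put
$$\varepsilon=\frac{\tau}{\ell}\sqrt{\frac{k_BT_0}{m}}\in(0,1],\qquad b=\frac{\ell\,\mathbf u_{\rm ext}}{D}.$$
The single-particle distribution obeys the Kramers equation
$$\partial_tf+\varepsilon^{-1}(v\cdot\nabla_x+b\cdot\nabla_v)f=\varepsilon^{-2}\nabla_v\cdot(\nabla_vf+vf).\tag{1}$$
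Here $v\in\mathbb R^d$, and $x$ lies on the torus $\mathbb T^d$ with normalized measure. The field $b(t,x)$ is any smooth field on $[0,T]\times\mathbb T^d$, and $b_\infty=\sup|b|$. The generator of the dynamics is
$$A=\varepsilon^{-1}(v\cdot\nabla_x+b\cdot\nabla_v)+\varepsilon^{-2}\mathcal L,\qquad \mathcal L=\Delta_v-v\cdot\nabla_v.\tag{2}$$

The first three moments of Eq. (1) satisfy
$$\begin{aligned}
\partial_tn+\varepsilon^{-1}\nabla\cdot\mathbf I&=0,\\
\partial_t\mathbf I+\varepsilon^{-1}\nabla\cdot I^{[2]}&=\varepsilon^{-1}nb-\varepsilon^{-2}\mathbf I,\\
\partial_tI^{[2]}+\varepsilon^{-1}\nabla\cdot I^{[3]}&=\varepsilon^{-1}(b\mathbf I+\mathbf Ib)-2\varepsilon^{-2}(I^{[2]}-n\mathbf 1).
\end{aligned}\tag{3}$$
These are Eqs. (89)–(94) of Ref. 3, with the force term symmetrized. In that work $I^{[3]}$ is evaluated with a Gaussian distribution.

We write $M=(2\pi)^{-d/2}e^{-|v|^2/2}$, $W=e^{|v|^2/4}$, and $\langle g,\Theta\rangle=\iint g\Theta\,dx\,dv$. The relative entropy and the relative Fisher information are
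$$H(g|f)=\langle g,\ln(g/f)\rangle,\qquad \mathcal I(g|f)=4\iint f\,\big|\nabla_v\sqrt{g/f}\big|^2dx\,dv.$$

Fix $K\ge1$, an order $N\ge1$, a tail index $L$ with $N+1\le L\le\infty$, and a resolution $J$ with $\sqrt N/\varepsilon\le J\le\infty$. Let $\mathcal V$ be the space of polynomials in $v$ of degree at most $N$ whose coefficients are smooth in $x$ and contain only wave numbers $|\xi|\le J$. For probability densities $g_0$ and $g(t)$, define the *defect*
$$\mathcal D_t(\Theta)=\langle g_0,\Theta(0)\rangle-\langle g(t),\Theta(t)\rangle+\int_0^t\langle g,(\partial_s+A)\Theta\rangle\,ds.\tag{4}$$
For an exact solution of Eq. (1), the defect vanishes on all smooth observables of polynomial growth.

**Definition.** Let $H(g_0|M)<\infty$. The family $g(t)$ is an *evolution of order $N$* from $g_0$ if the following hold for $0\le t\le T$.

- **(H1) Flux equations.** $\mathcal D_t(P)=0$ for every smooth $P:[0,t]\to\mathcal V$.
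- **(H2) $H$-theorem.**
$$H(g(t)|M)+\varepsilon^{-2}\int_0^t\mathcal I(g|M)\,ds\le H(g_0|M)+\varepsilon^{-1}\int_0^t\langle g,b\cdot v\rangle\,ds .$$
- **(H3) Tails.** $\langle g(t),|v|^j\rangle\le(K\sqrt j)^j$ for all integers $1\le j\le L$, and the same holds for $g_0$.

The evolution is *closed* if, for almost every $(t,x)$, the function $g(t,x,\cdot)$ is zero or equals $Me^{P-\lambda W}$, with $P$ a polynomial of degree at most $N$ and $\lambda$ real.

For weak solutions, these conditions and the conclusions below may be read for almost every $t$.

The usual maximum-entropy hierarchy has $J=\infty$ and $\lambda=0$, and the case $N=2$ is the theory of Ref. 3. For smooth solutions, (H2) follows from (H1) with $P=\ln(g/M)$. For weak solutions it is the usual entropy condition.

The flux equations supply some tail control by themselves. For even $j\ge2$,
$$A|v|^j\le\frac{j}{2\varepsilon^2}|v|^{j-2}\big(2j+2d+b_\infty^2-|v|^2\big).$$
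By Hölder's inequality, a moment $m_j=\langle g,|v|^j\rangle$ that obeys its own equation cannot increase while $m_j^{2/j}>2j+2d+b_\infty^2$. Hence, for data with Gaussian tails, *every entropy solution of the usual hierarchy of even order $N$ is an evolution of order $N-1$ with $L=N$*. The constant $K$ is independent of $N$ and $\varepsilon$.

To control all moments, we use the inequality
$$AW=\varepsilon^{-2}W\Big(\frac d2-\frac{|v|^2}4+\frac{\varepsilon\, b\cdot v}2\Big)\le\varepsilon^{-2}(K_0-W),\tag{5}$$
where $K_0=\sup_vW(1+d/2+b_\infty^2/2-|v|^2/8)$. It shows that Eq. (1) preserves the condition $\langle f,W\rangle\le K$ for every $K\ge K_0$. This condition can therefore be added to the entropy principle.

**Theorem 1.** *Let $K\ge K_0$, $H(g_0|M)<\infty$, $\langle g_0,W\rangle\le K$, and $J<\infty$. For every $N$ and $\varepsilon$ there is a closed evolution of order $N$ from $g_0$ on $[0,T]$, with $L=\infty$.*

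*At each time, $g(t)$ is the unique minimizer of $H(\cdot|M)$ among densities with the same $\mathcal V$-moments and with $\langle\cdot,W\rangle\le K$. It has the form*
$$g(t)=M\exp\{P(t)-\lambda(t)W\},\qquad P(t)\in\mathcal V,\quad\lambda(t)\ge0,\tag{6}$$
*and $\lambda(t)=0$ unless $\langle g(t),W\rangle=K$.*

The proof is in Appendix A. Whenever the tail constraint is inactive, Eq. (6) is the usual maximum-entropy distribution for the retained moments.

## III. RELATIVE QUASI-ENTROPY

Let $f$ solve Eq. (1) with the normalized initial condition
$$f_0=M\exp\Phi^{\rm in}(x,\varepsilon v),\tag{7}$$
where $\Phi^{\rm in}$ and all its derivatives are bounded uniformly in $\varepsilon$. This includes every local equilibrium $\rho_0(x)M$ with $\rho_0$ smooth and positive. By Eq. (5), all moments of $f$ are bounded uniformly in $\varepsilon$.

Constants $C$ may depend on $d,T,K,b$, the bounds on $\Phi^{\rm in}$, the observable, and the indices $k,m,p$ in use. They do not depend on $\varepsilon,J,L$, or the particular evolution. They depend on $N$ only in Sec. IV B.

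Put $z=\varepsilon v$. We call a function $\Theta=\hat\Theta(t,x,\varepsilon v)$ *slow* if, for every derivative $\partial^\gamma$ in $(x,z)$,
$$|\partial^\gamma\hat\Theta|+\varepsilon^2|\partial_t\partial^\gamma\hat\Theta|\le C_\gamma(1+|z|)^{2|\gamma|+4}.\tag{8}$$

Two such functions are needed. The first is $\varphi=\ln(f/M)=\Phi(t,x,\varepsilon v)$. By Eq. (1),
$$\varepsilon^2\partial_t\Phi+z\cdot(\nabla_x\Phi+\nabla_z\Phi-b)=\varepsilon^2\big(\Delta_z\Phi+|\nabla_z\Phi|^2-b\cdot\nabla_z\Phi\big).\tag{9}$$
The second is the solution $\psi=\Psi(s,x,\varepsilon v)$ of $(\partial_s+A)\psi=0$ with $\psi(t)=\chi$, where $\chi\in C^\infty(\mathbb T^d)$.

**Lemma 1.** *The functions $\varphi$ and $\psi$ are slow. For $s<t$, as $\varepsilon\to0$, $\Psi(s,x,z)\to\bar\psi(s,x+z)$ locally uniformly together with all $(x,z)$-derivatives. Here*
$$\partial_s\bar\psi+b\cdot\nabla\bar\psi+\Delta\bar\psi=0,\qquad\bar\psi(t)=\chi.\tag{10}$$

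The proof is in Appendix B. From now on $g$ is an evolution of order $N$ with $L\ge4$, and we abbreviate $H(t)=H(g(t)|f(t))$ and $\mathcal I(t)=\mathcal I(g(t)|f(t))$.

**Lemma 2.** *We have*
$$H(t)+\varepsilon^{-2}\int_0^t\mathcal I\,ds\le H(g_0|f_0)+\mathcal D_t(\varphi).\tag{11}$$
*If $g_0=f_0$, then also $\langle f(t)-g(t),\chi\rangle=\mathcal D_t(\psi)$.*

*Proof.* Expanding the definitions and integrating by parts in $v$ gives
$$H(g|f)=H(g|M)-\langle g,\varphi\rangle,\qquad \mathcal I(g|f)=\mathcal I(g|M)+\langle g,2\mathcal L\varphi+|\nabla_v\varphi|^2\rangle .$$
Equation (9) is equivalent to
$$(\partial_t+A)\varphi=\varepsilon^{-1}b\cdot v+\varepsilon^{-2}(2\mathcal L\varphi+|\nabla_v\varphi|^2).$$
Substituting these identities in (H2) gives Eq. (11). The last assertion follows from $\langle f_0,\psi(0)\rangle=\langle f(t),\chi\rangle$. ∎

Both errors are thus controlled by the defect of a slow function. The next lemma shows that an observable with zero Maxwellian mean is controlled mainly by the dissipation $\mathcal I$. This is what doubles the order of accuracy.

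**Lemma 3.** *Let $|R(x,v)|\le(1+|v|)^p$, with $p\ge k+1$ and $L\ge2p$. Put $\mu=\sup_x|\int RM\,dv|$. Then*
$$|\langle g-f,R\rangle|\le C\sqrt H,\qquad|\langle g-f,R\rangle|\le C\big[\sqrt{\mathcal I}+(\varepsilon+\mu)\sqrt H+\varepsilon^{k+1}\big].\tag{12}$$

*Proof.* The first bound follows from $\|\sqrt g-\sqrt f\|_2^2\le H$, the Cauchy–Schwarz inequality, and (H3).

For the second, let $B=\{|v|\le1/\varepsilon\}$. By the moment bounds, the complement of $B$ contributes $O(\varepsilon^{k+1})$. On $B$, Lemma 1 gives $|\varphi|\le C$ and $|\varphi(x,v)-\varphi(x,0)|\le C\varepsilon|v|$.

Let $\sigma=\sqrt{g/f}$, and let $\bar\sigma(x)$ be its mean over $B$ with weight $f$. A standard Gaussian restricted to a convex set satisfies the Poincaré inequality with constant one [17]. Since $f/M$ is bounded above and below on $B$,
$$\int dx\int_B(\sigma-\bar\sigma)^2f\,dv\le C\,\mathcal I.$$
Jensen's inequality gives $\int\bar\sigma^2dx\le C$ and $\int(\bar\sigma-1)^2dx\le CH$.

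On $B$, write $g-f=(\sigma^2-\bar\sigma^2)f+(\bar\sigma^2-1)f$. By the Cauchy–Schwarz inequality, the first term contributes at most $C\sqrt{\mathcal I}$. For the second term, $f=e^{\varphi(x,0)}M[1+O(\varepsilon|v|)]$ on $B$, so $|\int_BRf\,dv|\le C(\varepsilon+\mu)$. Finally, $\int|\bar\sigma^2-1|\,dx\le C\sqrt H$. ∎

Let $\Pi_k$ be the orthogonal projection in $L^2(M\,dv)$ onto polynomials of degree at most $k$.

**Lemma 4.** *Let $\Theta$ be slow and $k\ge1$.*

*(i) If $g_0=f_0$, $N\ge k$, and $L\ge6k+20$, then $|\mathcal D_t(\Pi_k\Theta)|\le C\varepsilon^m$ for every $m$, and*
$$|\mathcal D_t(\Theta)|\le C\varepsilon^{k+1}\sqrt{H(t)}+C\int_0^t\big(\varepsilon^{k-1}\sqrt{\mathcal I}+\varepsilon^k\sqrt H\big)ds+C\varepsilon^{2k}.\tag{13}$$

*(ii) There is $N_k$, independent of $\varepsilon$, such that $|\mathcal D_t(\Theta)|\le C(\varepsilon^2/N)^k$ for all $N\ge N_k$. Here $g_0$ need not equal $f_0$.*

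The proof is in Appendix C.

## IV. THE TRUNCATION ERROR

### A. A bound uniform in the order and the Knudsen number

**Theorem 2.** *For every $k\ge1$ there is $C_k$ with the following property. For all $\varepsilon\in(0,1]$ and $N\ge k$, every evolution of order $N$ from $f_0$ with $L\ge6k+20$ satisfies*
$$\sup_{t\le T}H(g(t)|f(t))+\frac1{\varepsilon^2}\int_0^T\mathcal I(g|f)\,dt\le C_k\Big(\frac{\varepsilon^2}N\Big)^k.\tag{14}$$
*For each smooth $\chi(x)$, it also satisfies*
$$\sup_{t\le T}|\langle g(t)-f(t),\chi\rangle|\le C_{k,\chi}\Big(\frac{\varepsilon^2}N\Big)^k.\tag{15}$$

*Proof.* For $N\ge N_k$, both bounds follow from Lemmas 2 and 4(ii). For $k\le N<N_k$, it suffices to prove them with $\varepsilon^{2k}$ on the right.

Insert Eq. (13), with $\Theta=\varphi$, in Eq. (11). Young's inequality gives
$$\frac12H(t)+\frac1{2\varepsilon^2}\int_0^t\mathcal I\,ds\le C\int_0^tH\,ds+C\varepsilon^{2k}.$$
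The function $H$ is bounded in time by (H2) and (H3), so Gronwall's lemma proves Eq. (14). In particular,
$$\sqrt H\le C\varepsilon^k,\qquad\int_0^T\sqrt{\mathcal I}\,ds\le C\varepsilon^{k+1}.\tag{16}$$
Inserting these bounds in Eq. (13), now with $\Theta=\psi$, proves Eq. (15). ∎

For the evolutions of Theorem 1, every $k\le N$ is allowed. For entropy solutions of the usual hierarchy of even order $N$, every $k\le(N-20)/6$ is allowed, with no further assumption on their tails. By Pinsker's inequality, $\|g-f\|_1\le\sqrt{2H}$, so both hierarchies converge in $L^1$ faster than any power of $N$, uniformly in $\varepsilon$.

Convergence also holds for rough data.

**Corollary.** *Fix $\varepsilon$ and $K$. Let $g^N$ be evolutions of order $N$ from a common $g_0$, and let $\tilde f$ solve Eq. (1) with initial value $g_0$. Then $\sup_{t\le T}\|g^N(t)-\tilde f(t)\|_1\to0$ as $N\to\infty$.*

*Proof.* Given $\eta>0$, the variational formula for entropy provides $\varphi_0\in C_c^\infty$ such that the normalized density $f_0\propto Me^{\varphi_0}$ satisfies $H(g_0|f_0)<\eta$. Lemmas 2 and 4(ii) give $\limsup_N\sup_tH(g^N|f)\le\eta$. Equation (1) is an $L^1$ contraction, so the limit superior of the distance in question is at most $2\sqrt{2\eta}$. ∎

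### B. The leading error

Take $f_0=\rho_0M$, with $\rho_0$ smooth and positive. Let $\rho$ solve the diffusion-advection equation, and let $U$ be its mean velocity:
$$\partial_t\rho+\nabla\cdot(b\rho)=\Delta\rho,\qquad\rho(0)=\rho_0,\qquad U=b-\nabla\ln\rho.\tag{17}$$

**Theorem 3.** *Fix $N\ge1$ and $K$. Let $g^\varepsilon$ be any closed evolutions of order $N$ from $f_0$, with $L\ge6N+20$. For every $t\le T$ and every smooth $\chi(x)$,*
$$\lim_{\varepsilon\to0}\frac{\langle g^\varepsilon(t)-f(t),\chi\rangle}{\varepsilon^{2N}}=\frac{(-1)^{N+1}}{N!}\int_0^t\!\!\int\rho\,\nabla^{N+1}\bar\psi:\nabla^NU\,dx\,ds.\tag{18}$$
*Equivalently, the density error is $\varepsilon^{2N}r+o(\varepsilon^{2N})$ in the sense of distributions, where $r(0)=0$ and*
$$\partial_tr+\nabla\cdot(br)-\Delta r=\frac1{N!}\,\partial_{i_0}\partial_{i_1}\cdots\partial_{i_N}\big(\rho\,\partial_{i_1}\cdots\partial_{i_N}U_{i_0}\big).\tag{19}$$

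The colon denotes full contraction, and repeated indices are summed.

*Proof.* We write $g$ for $g^\varepsilon$ and use Eq. (16) with $k=N$.

*Step 1: the kinetic solution.* Let $\Phi_j$ be the term of degree $j$ in the Taylor expansion of $\Phi$ at $z=0$. Lemma 1 and the moment bounds give $\|f-e^{\Phi_0}M\|_1=O(\varepsilon)$. Moreover, at each time,
$$\langle f(t),\chi\rangle=\langle f_0,\psi(0)\rangle\to\int\rho(t)\chi\,dx.$$
Since $\Phi_0$ is bounded in $C^1(\mathbb T^d)$, it follows that $\Phi_0(t)\to\ln\rho(t)$ uniformly in $x$. Hence $f(t)$ and $g(t)$ both tend to $\rho(t)M$ in $L^1$.

For $j\ge1$, the terms of degree $j$ in Eq. (9) give
$$j\Phi_j+z\cdot\nabla_x\Phi_{j-1}-\delta_{j1}\,b\cdot z=-\varepsilon^2\partial_t\Phi_j+O(\varepsilon^2).$$
The coefficients of $\Phi_j$ are bounded, so the right side tends to zero in distributions. By induction,
$$\Phi_j\rightharpoonup(-z\cdot\nabla_x)^{j-1}(z\cdot U)/j!$$
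weakly-$*$ in $L^\infty(dt\,dx)$.

Let $\mathsf T_N$ denote the Taylor polynomial of degree $N$ at $v=0$, and put $q^\varepsilon=\varepsilon^{-N-1}(\varphi-\mathsf T_N\varphi)$. On bounded sets of $v$, the gradient $\nabla_vq^\varepsilon$ is bounded and converges weakly-$*$ to $\nabla_vq$, where
$$q=\frac{(-1)^N}{(N+1)!}(v\cdot\nabla_x)^N(v\cdot U).\tag{20}$$

*Step 2: a representation of the error.* Let $\mathrm{He}_j=(-1)^jM^{-1}\nabla_v^jM$ be the Hermite tensors. The Hermite component of $\psi$ of degree $j$ is
$$\psi_j=\frac{\varepsilon^j}{j!}\Big(\int\nabla_z^j\Psi(s,x,\varepsilon v')M(v')\,dv'\Big):\mathrm{He}_j(v).$$
By Lemma 1, the vector polynomial $Y^\varepsilon=\varepsilon^{-N}\nabla_x\psi_N$ has bounded coefficients. For $s<t$ it converges to $Y$, where
$$Y_i=\frac1{N!}\nabla^N\partial_i\bar\psi:\mathrm{He}_N.$$

Write $v\cdot\nabla_x+b\cdot\nabla_v=(v-\nabla_v)\cdot\nabla_x+(\nabla_x+b)\cdot\nabla_v$. The first operator raises the Hermite degree by one, and the second lowers it by one. Since $\Pi_N$ commutes with $\partial_s$ and $\mathcal L$,
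$$(\partial_s+A)\Pi_N\psi=\varepsilon^{N-1}(v-\nabla_v)\cdot Y^\varepsilon-\varepsilon^{-1}(\nabla_x+b)\cdot\nabla_v\psi_{N+1}.\tag{21}$$
Because $\Pi_N\psi(t)=\chi$, Lemma 4(i) gives
$$\langle g(t)-f(t),\chi\rangle=\int_0^t\langle g-f,(\partial_s+A)\Pi_N\psi\rangle\,ds+O(\varepsilon^{2N+1}).$$

The last term of Eq. (21) is a polynomial with coefficients $O(\varepsilon^N)$ and zero Maxwellian mean. By Eqs. (12) and (16), it contributes $O(\varepsilon^{2N+1})$.

For the other term, integration by parts gives
$$\langle g-f,(v-\nabla_v)\cdot Y^\varepsilon\rangle=\langle g,\nabla_v\ln(g/f)\cdot Y^\varepsilon\rangle+\varepsilon\langle g-f,\nabla_z\Phi\cdot Y^\varepsilon\rangle.$$
The Maxwellian mean of $\nabla_z\Phi\cdot Y^\varepsilon$ is $O(\varepsilon)$, because that of $Y^\varepsilon$ is zero. By Eqs. (12) and (16) again, the last term contributes $O(\varepsilon^{2N+1})$ to the error. Therefore
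$$\frac{\langle g(t)-f(t),\chi\rangle}{\varepsilon^{2N}}=\int_0^t\!\!\iint\zeta^\varepsilon\cdot\sqrt g\,Y^\varepsilon\,dx\,dv\,ds+O(\varepsilon),\qquad\zeta^\varepsilon=\frac{\sqrt g\,\nabla_v\ln(g/f)}{\varepsilon^{N+1}}.\tag{22}$$

By Eq. (14), $\zeta^\varepsilon$ is bounded in $L^2(ds\,dx\,dv)$. Along a subsequence it converges weakly to some $\zeta$. By Step 1 and (H3), $\sqrt g\,Y^\varepsilon\to\sqrt{\rho M}\,Y$ strongly in the same space.

*Step 3: the closure determines the limit.* Let $\mathcal E$ be the finite-dimensional space spanned by $\nabla W$ and the gradients of polynomials of degree at most $N$. Since the evolution is closed,
$$\zeta^\varepsilon=\sqrt g\,(E^\varepsilon-\nabla_vq^\varepsilon),\qquad E^\varepsilon(s,x,\cdot)\in\mathcal E.$$

Let $\Omega_\varepsilon$ be the set of $(s,x)$ where $\int|g-\rho M|\,dv\le\delta$. The measure of its complement tends to zero. All norms on $\mathcal E$ are equivalent, and $\rho$ is bounded below. Thus, for a sufficiently small fixed $\delta$, there is $c>0$ such that
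$$\int_{|v|\le1}g|E|^2dv\ge c\|E\|^2\qquad\text{on }\Omega_\varepsilon,\text{ for all }E\in\mathcal E.$$
It follows that $1_{\Omega_\varepsilon}E^\varepsilon$ is bounded in $L^2(ds\,dx;\mathcal E)$. Along a further subsequence it has a weak limit $E$.

Now $1_{\Omega_\varepsilon}\zeta^\varepsilon\rightharpoonup\zeta$, and $\sqrt g\to\sqrt{\rho M}$ strongly in $L^2$. Testing on bounded sets of $v$, we obtain
$$\zeta=\sqrt{\rho M}\,(E-\nabla_vq).$$
The function $\zeta$ is square integrable, whereas $\int|\nabla W|^2M\,dv=\infty$. Hence the coefficient of $\nabla W$ in $E$ vanishes almost everywhere. So $E$ is a polynomial of degree at most $N-1$, and is orthogonal to $Y$ in $L^2(M\,dv)$.

The limit of Eq. (22) is therefore $-\int_0^t\iint\rho M\,\nabla_vq\cdot Y$. By Eq. (20) and $N$ integrations by parts,
$$\int M\,\nabla_vq\cdot Y\,dv=\frac1{N!}\nabla^{N+1}\bar\psi:\nabla_v^{N+1}q=\frac{(-1)^N}{N!}\nabla^{N+1}\bar\psi:\nabla^NU.$$
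This value does not depend on the subsequence, which proves Eq. (18). Equation (19) is its dual form. ∎

The exponent $2N$ is optimal at every order. Take $b=0$, any nonconstant $\rho_0$, and $\chi=\ln\rho_0$. For small $t$, the right side of Eq. (18) is
$$\frac{(-1)^Nt}{N!}\int\rho_0\,|\nabla^{N+1}\ln\rho_0|^2dx+O(t^2),$$
which is nonzero.

### C. The Maxwell–Cattaneo and second-order equations

For $N=1$ and $\lambda=0$, the closure is $I^{[2]}=n\mathbf 1+\mathbf I\mathbf I/n$. Equation (3) then gives the Maxwell–Cattaneo-type equation
$$\varepsilon^2\partial_t^2n+\partial_tn+\nabla\cdot(bn)=\Delta n+\nabla\nabla:(\mathbf I\mathbf I/n).$$
Its density error is of order $\varepsilon^2$, with the source $\partial_i\partial_j(\rho\,\partial_jU_i)$ in Eq. (19).

For $N=2$, the theory of Ref. 3 has a density error of order $\varepsilon^4$, with the source $\frac12\partial_i\partial_j\partial_l(\rho\,\partial_j\partial_lU_i)$.

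Both statements hold for all entropy solutions satisfying (H3) with $L=26$ and $L=32$, respectively. For example, it suffices that the mean velocity and the pressure per particle stay bounded uniformly in $\varepsilon$. For the evolutions of Theorem 1 no such assumption is needed.

As an illustration, consider the shear flow $b=\beta(x_2)e_1$. Its explicit contribution to the source in Eq. (19) is
$$\frac1{N!}\,\partial_1\partial_2^N\big(\rho\,\beta^{(N)}\big).$$
At first order this contribution involves the shear rate. At second order it involves only the curvature of the velocity profile, and it vanishes wherever the profile is locally of Couette type.

## V. FINAL COMMENTS

We have extended the nonlinear hydrodynamics of Ref. 3 to every order and proved that it converges to the kinetic description. Equations (14) and (15) provide a quantitative truncation criterion, and Eq. (19) gives the leading error. The bounds hold for every solution in the stated class, so they do not depend on uniqueness or on the absence of shocks.

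The starting point is the Kramers equation for a dilute solute, in a periodic domain and over a finite time. The constants depend on the flow, so the limit of infinite Péclet number is not covered. Existence is proved for every finite resolution $J\ge\sqrt N/\varepsilon$. For $J=\infty$, the theorems apply to the entropy solutions that exist, but we do not construct them. Walls and interactions between the solute particles are not treated.

## APPENDIX A: CONSTRUCTION OF THE CLOSED EVOLUTIONS

Let $\mathcal C$ be the set of probability densities with finite entropy and $\langle g,W\rangle\le K$. Let $\mathbf m(g)$ be the finite vector of $\mathcal V$-moments of $g$. For $g\ge0$, put
$$\mathcal H(g)=\iint[g\ln(g/M)-g+M]\,dx\,dv,$$
which equals $H(g|M)$ on $\mathcal C$. Define the convex function
$$\Sigma(\mathbf m,a)=\inf\{\mathcal H(g):\ \mathbf m(g)=\mathbf m,\ \langle g,W\rangle\le a\}.$$

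Subsets of $\mathcal C$ with bounded entropy are relatively weakly compact in $L^1$, and their weak limits lie in $\mathcal C$. Polynomial moments pass to these limits, by the bound on $\langle g,W\rangle$. Hence, for $\mathbf m\in\mathbf m(\mathcal C)$, the infimum $\Sigma(\mathbf m,K)$ is attained. The minimizer $G(\mathbf m)$ is unique by strict convexity.

### A. The form of the minimizer

A basis of $\mathcal V$, together with $W$, consists of linearly independent analytic functions. They remain independent on any bounded set of positive measure on which $G=G(\mathbf m)$ is positive. Small bounded relative perturbations of $G$ on such a set therefore realize all nearby values of $(\mathbf m(G),\langle G,W\rangle)$.

Thus $\Sigma$ is finite near $(\mathbf m,K)$. Being convex, it is continuous there and has a subgradient $(P,-\lambda)$. Here $P\in\mathcal V$, and $\lambda\ge0$ because $\Sigma$ is nonincreasing in $a$. Every competitor $g$ satisfies
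$$\mathcal H(g)\ge\mathcal H(G)+\langle g-G,P\rangle-\lambda(\langle g,W\rangle-K).$$
Taking $g=G$ gives $\lambda(\langle G,W\rangle-K)=0$. So $G$ minimizes $\mathcal H(g)-\langle g,P-\lambda W\rangle$, and variations on bounded sets give Eq. (6).

Continuity of $\Sigma$ and uniqueness of the minimizer also show that $G$ is weakly continuous on $\mathbf m(\mathcal C)$.

### B. The evolution

Let $h>0$. At each time $jh$, replace the current density by the minimizer with the same $\mathcal V$-moments. Between these times, evolve it by Eq. (1). Call the result $g^h$.

The replacements preserve the $\mathcal V$-moments and do not increase the entropy. The kinetic flow satisfies (H1) and the standard inequality (H2), and it preserves $\mathcal C$ by Eq. (5). Hence $g^h$ satisfies (H1) and (H2), stays in $\mathcal C$, and has entropy bounded independently of $h$.

The functions $t\mapsto\mathbf m(g^h(t))$ are uniformly Lipschitz. Along a sequence $h\to0$ they converge uniformly to some $\mathbf m(t)\in\mathbf m(\mathcal C)$. For $\eta\in C_c^\infty$ and $jh\le t<(j+1)h$,
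$$\big|\big\langle g^h(t)-G(\mathbf m(g^h(jh))),\eta\big\rangle\big|\le h\|A\eta\|_\infty.$$
Consequently $g^h(t)\rightharpoonup g(t):=G(\mathbf m(t))$ for every $t$.

Condition (H1) passes to the limit by the tail bound. Condition (H2) passes by the weak lower semicontinuity of $H$ and $\mathcal I$, and Fatou's lemma. Finally, $|v|^j\le j^{j/2}W$ gives (H3) for every $j$. This proves Theorem 1. ∎

## APPENDIX B: UNIFORM REGULARITY OF THE KINETIC SOLUTION

We prove Lemma 1. In the variables $(x,z)$,
$$A=\varepsilon^{-2}z\cdot(\nabla_x-\nabla_z)+b\cdot\nabla_z+\Delta_z.$$
Below, $w$ is a standard Brownian motion.

### A. The backward solution

We have $\Psi(s,x,z)=\mathbb E\chi(X_t)$, where
$$X_r=x+\big(1-e^{-(r-s)/\varepsilon^2}\big)z+\int_s^r\big(1-e^{-(r-r')/\varepsilon^2}\big)\big[b(r',X_{r'})\,dr'+\sqrt2\,dw_{r'}\big].$$
By Gronwall's lemma and induction, all derivatives of $X_r$ in $(x,z)$ are bounded by deterministic constants independent of $\varepsilon$. The derivatives of $\Psi$ are therefore bounded, and its equation gives the required bound on $\varepsilon^2\partial_s\partial^\gamma\Psi$.

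For $r>s$, Gronwall's lemma also shows that $X_r$ converges in mean to the solution of $dX=b\,dr+\sqrt2\,dw$ started at $x+z$. This identifies the limit of $\Psi$. The derivatives converge by the Arzelà–Ascoli theorem.

### B. A bound on logarithmic derivatives

Suppose that $u(x,z)=\mathbb Ee^\Gamma$, and that a random variable $\Upsilon\ge1$ satisfies
$$|\partial^\gamma\Gamma|\le C_\gamma\Upsilon\quad(|\gamma|\ge1),\qquad\mathbb Ee^{\Gamma+\Upsilon/2}\le e^{C(1+|z|^2)},\qquad\mathbb E\Gamma\ge-C(1+|z|^2).\tag{B1}$$
Jensen's inequality gives $|\ln u|\le C(1+|z|^2)$.

All derivatives of $e^\Gamma$ have locally bounded first absolute moments. By Sobolev embedding, we may therefore differentiate under the expectation.

Let $\tilde{\mathbb E}[\,\cdot\,]=\mathbb E[e^\Gamma\,\cdot\,]/u$. Then $\tilde{\mathbb E}e^{\Upsilon/2}\le e^{2C(1+|z|^2)}$, so $\tilde{\mathbb E}\Upsilon^j\le C_j(1+|z|)^{2j}$. It follows that $|\partial^\gamma u|/u\le C_\gamma(1+|z|)^{2|\gamma|}$, and hence
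$$|\partial^\gamma\ln u|\le C_\gamma(1+|z|)^{2|\gamma|}\qquad(|\gamma|\ge1).\tag{B2}$$

### C. The forward solution

First let $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ to be chosen. Put $f=Me^{b\cdot z}u$. Equation (1) becomes
$$\partial_tu=-\varepsilon^{-2}z\cdot(\nabla_x+\nabla_z)u+b\cdot\nabla_zu+\Delta_zu+cu,\qquad c=-\varepsilon^{-2}z\cdot(\nabla_xb)z-z\cdot\partial_tb.$$
The Feynman–Kac formula reads $u=\mathbb Ee^\Gamma$, with
$$\Gamma=\Phi^{\rm in}(X_t,Z_t)-b(0,X_t)\cdot Z_t+\int_0^tc(t-s,X_s,Z_s)\,ds.$$
The process starts at $(x,z)$ and obeys
$$dX=-\varepsilon^{-2}Z\,ds,\qquad dZ=[-\varepsilon^{-2}Z+b(t-s,X)]\,ds+\sqrt2\,dw.$$

We have $d(X-Z)=-b\,ds-\sqrt2\,dw$. Variation of constants and Gronwall's lemma then give, for $|\gamma|\ge1$,
$$|\partial^\gamma X_s|\le C_\gamma,\qquad|\partial^\gamma Z_s|\le C_\gamma\big(e^{-s/\varepsilon^2}+\varepsilon^2\big).$$
By the Cauchy–Schwarz inequality, $|\Gamma|+|\partial^\gamma\Gamma|\le C_\gamma\Upsilon$, where
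$$\Upsilon=1+|Z_t|+\varepsilon^{-2}\int_0^t|Z_s|^2ds.$$

Next, $Z_s=e^{-s/\varepsilon^2}z+O(\varepsilon^2)+\varepsilon\mathcal G_s$. Here $\mathcal G$ is a centered Gaussian process with independent components, each with covariance between $0$ and $e^{-|s-r|/\varepsilon^2}$. Its covariance operator on $L^2(0,t)$ has trace at most $dT$ and norm at most $2\varepsilon^2$. Diagonalizing it gives
$$\mathbb E\exp\Big(a\int_0^t|\mathcal G_s|^2ds\Big)\le e^{2adT}\qquad\text{whenever }8a\varepsilon^2\le1.$$
Thus, for each fixed $a$ and all sufficiently small $\varepsilon$, we have $\mathbb Ee^{a\Upsilon}\le e^{C(1+|z|^2)}$. Also $\mathbb E\Upsilon\le C(1+|z|^2)$. This proves Eq. (B1) for a suitable $\varepsilon_0$.

After decreasing $\varepsilon_0$, the same bound shows that $Me^{b\cdot z}\mathbb Ee^\Gamma$ is a bounded classical solution of Eq. (1). Such solutions are unique, which justifies the Feynman–Kac formula used above.

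Now let $\varepsilon_0\le\varepsilon\le1$. Then directly $f=\mathbb Ee^\Gamma$, with $\Gamma=\ln f_0(X_t,Z_t)+td/\varepsilon^2$ and
$$dX=-\varepsilon^{-2}Z\,ds,\qquad dZ=[\varepsilon^{-2}Z-b(t-s,X)]\,ds+\sqrt2\,dw.$$
All derivatives of this flow are bounded, and $\Gamma=-|Z_t|^2/(2\varepsilon^2)+O(1)$. Equation (B1) holds with $\Upsilon=1+|Z_t|^2$.

In both ranges of $\varepsilon$, Eq. (B2) bounds the $(x,z)$-derivatives of $\Phi$, and Eq. (9) then bounds their time derivatives. This proves Eq. (8) for $\Phi$. ∎

## APPENDIX C: THE DEFECT OF A SLOW OBSERVABLE

We prove Lemma 4. Let $S$ be the Fourier projection in $x$ onto $|\xi|\le\sqrt N/\varepsilon$. For smooth $F$ and every $m$,
$$\|(1-S)F\|_{C^1}\le C(\varepsilon/\sqrt N)^m\|F\|_{C^{m+d+2}}.\tag{C1}$$

### A. Fixed degree

By (H1), $\mathcal D_t(\Pi_k\Theta)=\mathcal D_t((1-S)\Pi_k\Theta)$. The coefficients of $\Pi_k\Theta$ are Gaussian averages. Their $x$-derivatives are bounded, and so are those of $\varepsilon^2$ times their time derivatives. Equation (C1) and (H3) therefore show that this defect is $O(\varepsilon^m)$ for every $m$.

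Put $Q=(1-\Pi_k)\Theta=(1-\Pi_k)(\Theta-\mathsf T_k\Theta)$. By Taylor's formula and Eq. (8), each of
$$Q,\quad\nabla_xQ,\quad\nabla_vQ,\quad\nabla_v^2Q,\quad\varepsilon^2\partial_tQ$$
is bounded by $C\varepsilon^{k+1}(1+|v|)^{3k+9}$. Hence $R=(\partial_t+A)Q$ satisfies
$$|R|\le C\varepsilon^{k-1}(1+|v|)^{3k+10}.$$
Since $Q$ is orthogonal to $1$ and $v$, we also have $\int RM\,dv=0$.

The exact solution has zero defect, and $g_0=f_0$. Therefore
$$\mathcal D_t(Q)=-\langle g(t)-f(t),Q(t)\rangle+\int_0^t\langle g-f,R\rangle\,ds.$$
Apply the first bound of Eq. (12) to $Q$, and the second to $R$ with $\mu=0$ and $p=3k+10$. This proves Eq. (13).

### B. Large degree

Put $m=2k+2$ and $\Lambda=\delta\sqrt N/\varepsilon$, where $\delta=1/(8eK)$. Take $N$ large enough that $\Lambda\ge1$. Choose a Schwartz function $\kappa$ whose Fourier transform is supported in the unit ball and equals one near the origin. Define
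$$\Theta^\flat=S(\hat\Theta*_z\kappa_\Lambda),\qquad\kappa_\Lambda(z)=\Lambda^d\kappa(\Lambda z).$$
Below, $\mathsf d$ denotes any of the operators $1$, $\nabla_x$, $\nabla_z$, $\nabla_z^2$, $\varepsilon^2\partial_t$, and $p$ depends only on $m$ and $d$.

The moments of $\kappa$ of positive degree vanish. Taylor's formula and Eq. (C1) give
$$|\mathsf d(\hat\Theta-\Theta^\flat)|\le C\Lambda^{-m}(1+|z|)^p.\tag{C2}$$

For a unit vector $e$, the support condition on the Fourier transform implies
$$\int|(e\cdot\nabla)^i\kappa(y)|\,(1+|y|)^p\,dy\le C(1+i)^{p+d+2}\le C'2^i.$$
Placing $m$ derivatives on $\hat\Theta$ and the rest on the kernel, we obtain, for $j\ge m$,
$$|(e\cdot\nabla_z)^j\mathsf d\,\Theta^\flat|\le C\,2^j\Lambda^{j-m}(1+|z|)^p.\tag{C3}$$

Let $P$ be the Taylor polynomial of $\Theta^\flat$ at $z=0$ of degree $\lfloor N/2\rfloor-1$. It takes values in $\mathcal V$. Each $\mathsf d(\Theta^\flat-P)$ is a Taylor remainder of some order $j$, and for large $N$ this order satisfies $\max(m,N/4)\le j\le N/2$. By Eq. (C3),
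$$|\mathsf d(\Theta^\flat-P)|\le C\Lambda^{-m}\frac{(2\delta\sqrt N|v|)^j}{j!}(1+|v|)^p.$$

Take $N\ge2p+2$. The Cauchy–Schwarz inequality and (H3) give
$$\langle g,|v|^j(1+|v|)^{p+1}\rangle\le C(K\sqrt N)^j.$$
Since $j!\ge(N/4e)^j$, it follows that
$$\big\langle g,(1+|v|)\,|\mathsf d(\Theta^\flat-P)|\big\rangle\le C\Lambda^{-m}(8e\delta K)^j=C\Lambda^{-m}.$$
The same bound holds with $g_0$ in place of $g$.

Combining this with Eq. (C2), condition (H1), and the expression for $A$ in Appendix B, we conclude that
$$|\mathcal D_t(\Theta)|=|\mathcal D_t(\Theta-P)|\le C\varepsilon^{-2}\Lambda^{-m}\le C(\varepsilon^2/N)^k.\qquad∎$$

## DATA AVAILABILITY

This work is analytical, and no data were generated.
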